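\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nef divisors with special multiples]
{Nef divisors with special multiples on blow-ups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14J26}

\begin{abstract}
Bauer et al.\ asked whether an effective nef divisor $L$ on a blow-up of the plane either has a non-special multiple, or is linearly equivalent to an effective divisor containing a curve of positive arithmetic genus orthogonal to $L$. We prove that this holds for all sets of $r$ distinct points if and only if $r\le 9$. It also holds for every $r$ when $L$ moves. Moreover, we characterize the effective nef divisors on a rational surface that have infinitely many special multiples.
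\end{abstract}

\maketitle

Let $X$ be the blow-up of the complex projective plane at $r$ distinct points. An effective divisor $L$ on $X$ is called {\it special} if $H^1(X,L)\neq 0$, that is, if the corresponding system of plane curves is larger than the count of conditions predicts. For very general points, the Segre--Harbourne--Gimigliano--Hirschowitz conjecture predicts that no effective nef divisor is special. For arbitrary points special nef divisors are common, and the speciality may or may not persist in their multiples.

Starting from a question of Szemberg on the stability of speciality, Bauer et al.\ (\cite{B}, Sections 2.3 and 3.2) gave examples of both kinds of behaviour. They then asked (\cite{B}, Problem 3.2.4) whether, for any number of distinct points in any position, every effective nef divisor $L$ satisfies one of the following:
\begin{itemize}
\item[(a)] $H^1(X,mL)=0$ for some $m\ge 1$;
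\item[(b)] there is a curve $C$, possibly reducible, such that
$$|L-C|\neq\emptyset,\qquad p_a(C)>0,\qquad LC=0.$$
\end{itemize}
The answer is negative as soon as there are ten points.

\begin{theorem}\label{main}
There are ten distinct points of $\bbP^2$ such that, on their blow-up $X$, the linear system of
$$L=27H-9(E_1+\cdots+E_8)-8E_9-4E_{10}$$
consists of a single irreducible curve of self-intersection $1$, and
$$H^1(X,mL)\neq 0\quad\text{for all } m\ge 1.$$
In particular, $L$ is effective and nef, and satisfies neither {\rm (a)} nor {\rm (b)}.
\end{theorem}

Nine of the points are the base points of a Halphen pencil of index 4, and the tenth is a hyperflex of a member close to the multiple cubic. The main step is the vanishing of two linear systems with a multiple point at this hyperflex. We check it in the limit along the multiple cubic, where the sections become theta functions permuted by a translation of order 4.

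The next theorem gives the exact reason for persistent speciality and restricts the possible counterexamples.

\begin{theorem}\label{main2}
Let $L\neq 0$ be an effective nef divisor on a smooth projective rational surface $X$.
\begin{enumerate}
\item $H^1(X,mL)\neq 0$ for infinitely many $m\ge 1$ if and only if there is a curve $C$ with $LC=0$ such that either $p_a(C)\ge 2$, or $p_a(C)=1$ and $\cO_C(L)$ has finite order in $\Pic(C)$. In this case $C$ can be chosen so that $|kL-C|\neq\emptyset$ for some $k\ge 1$.
\item If $L$ satisfies neither {\rm (a)} nor {\rm (b)}, then
$$h^0(X,L)=1,\qquad L^2\ge 1,\qquad K_XL\ge L^2+2.$$
\end{enumerate}
\end{theorem}

The divisor of Theorem \ref{main} has $L^2=1$ and $K_XL=3$, so both inequalities in (2) are sharp. In Section \ref{sec4} we show that there is no universal bound for the integer $k$ in (1).

\begin{corollary}\label{cor}
The alternative {\rm (a)} or {\rm (b)} holds for all effective nef divisors on all blow-ups of $\bbP^2$ at $r$ distinct points if and only if $r\le 9$.
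\end{corollary}

Indeed, if $r\le 9$, then $-K_X$ is effective, so $K_XL\le 0$ and Theorem \ref{main2}(2) applies. If $r\ge 10$, blow up the surface of Theorem \ref{main} at $r-10$ further points, lying neither on the member of $|L|$ nor on the exceptional curves, and pull $L$ back.

The study of $h^1(X,mL)$ for nef $L$ goes back to Zariski \cite{Z}. Cutkosky and Srinivas \cite{CS} proved that it is eventually periodic when $L$ is nef and big. As in their work, we prove Theorem \ref{main2}(1) by restricting to a thickening of the curves orthogonal to $L$. Harbourne \cite{H} determined the cohomology of nef divisors on anticanonical rational surfaces, which include the blow-ups at $r\le 9$ points. The problem in \cite{B} adds that one should be able to take $m=1$ in (a) for points in general position. That clause belongs to the conjecture recalled above, and we prove nothing about it.

\bigskip
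{\bf Notation}
\begin{itemize}
\item a {\it curve} on a surface: a non-zero effective divisor; an irreducible curve is understood to be reduced
\item $K_X$: the canonical class of $X$
\item $p_a(C):=1+(C^2+K_XC)/2$, the arithmetic genus of a curve $C$
\item $\omega_C:=\cO_C(K_X+C)$, the dualizing sheaf of $C$
\item $H$, $E_k$: the pull-back of a line and the exceptional curves on a blow-up of $\bbP^2$
\item $\sim$: linear equivalence, which on a rational surface is the same as numerical equivalence
\item $i:=\sqrt{-1}$
\end{itemize}

\section{Preliminaries}

In this section $X$ is a smooth projective rational surface. For an effective divisor $L$ we have $H^2(X,L)=0$, so Riemann--Roch reads
\begin{equation}\label{RR}
h^0(X,L)-h^1(X,L)=1+\tfrac12(L^2-K_XL).
\end{equation}

\begin{lemma}\label{special}
Let $\Lambda\subset X$ be a curve and let $C\subset X$ be a smooth irreducible curve of genus $1$ disjoint from $\Lambda$. Assume that some nef divisor $N$ satisfies $N(K_X+C)=0$ and $N\Lambda>0$. Then $H^1(X,m\Lambda)\neq 0$ for all $m\ge 1$.
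\end{lemma}

\begin{proof}
Since $N(K_X+C-m\Lambda)<0$, Serre duality gives $H^2(X,m\Lambda-C)=0$. Hence $H^1(X,m\Lambda)$ surjects onto $H^1(C,\cO_C(m\Lambda))=H^1(C,\cO_C)\neq 0$.
\end{proof}

\begin{lemma}\label{square0}
Let $L\neq 0$ be effective and nef with $L^2=0$.
\begin{enumerate}
\item If $h^0(X,mL)\ge 2$ for some $m\ge1$, then there is a morphism $f:X\to\bbP^1$ with connected fibres whose fibre class is a positive rational multiple of $L$.
\item If $K_XL<0$, then $H^1(X,mL)=0$ for all $m\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be the moving part of $|mL|$. It is nef and non-zero, and $0\le LM\le mL^2=0$. By the Hodge index theorem $M$ is proportional to $L$. So $M^2=0$, and $|M|$ defines a morphism onto a curve. Take its Stein factorization. The base is $\bbP^1$ because $X$ is rational.

(2) By \eqref{RR} we have $h^0(X,L)\ge 2$, so (1) applies. A general fibre $\Phi$ has $K_X\Phi<0$, hence is rational. Thus $f$ has a section and $R^1f_*\cO_X=0$. Intersecting with a section, we get $L\sim c\,\Phi$ for an integer $c>0$. Therefore $H^1(X,mL)=H^1(\bbP^1,\cO(mc))=0$.
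\end{proof}

\begin{lemma}\label{big}
Let $L$ be nef with $L^2>0$. Then there is a divisor $Z\ge 0$ with $LZ=0$ such that $H^1(X,mL-Z)=0$ for all large $m$.
\end{lemma}

\begin{proof}
There are finitely many irreducible curves $\Gamma_k$ with $L\Gamma_k=0$, and their intersection matrix is negative definite. So some effective divisor $Z$ supported on them satisfies $(Z+K_X)\Gamma_k\le 0$ for all $k$. As $L$ is big, $m_1L-Z-K_X$ is linearly equivalent to an effective divisor $D$ for some $m_1$. For $m>m_1$ the divisor
$$mL-Z-K_X\sim D+(m-m_1)L$$
is big. It is non-negative on the $\Gamma_k$ and on all irreducible curves not contained in $D$. On the remaining finitely many curves it is positive when $m$ is large. Hence it is then nef, and the Kawamata--Viehweg vanishing theorem applies.
\end{proof}

The following is a form of the automatic adjunction of Catanese, Franciosi, Hulek and Reid \cite{CFHR}.

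\begin{lemma}\label{adj}
Let $Z\subset X$ be a curve and let $\cM$ be a line bundle of degree $0$ on each of its irreducible components. If $H^1(Z,\cM)\neq 0$, then there is a curve $C\le Z$ such that either $p_a(C)\ge 2$, or $p_a(C)=1$ and $\cM|_C\cong\omega_C$.
\end{lemma}

\begin{proof}
Take $C\le Z$ minimal with $H^1(C,\cM)\neq 0$. By duality, $\omega_C\otimes\cM^{-1}$ has a non-zero section $\sigma$. For an irreducible component $\Gamma$ of $C$, consider
$$0\to\omega_{C-\Gamma}\otimes\cM^{-1}\to\omega_C\otimes\cM^{-1}\to(\omega_C\otimes\cM^{-1})|_\Gamma\to 0.$$
By minimality and duality the first term has no sections, so $\sigma|_\Gamma\neq 0$. Hence $(K_X+C)\Gamma\ge 0$ for every $\Gamma$, and $p_a(C)\ge 1$. If $p_a(C)=1$, then all these numbers are $0$, so $\sigma$ vanishes nowhere.
\end{proof}

\begin{lemma}\label{connected}$($\cite{BHPV}, Chapter II, Lemma 12.2$)$
Let $C\subset X$ be a curve such that $AB\ge 1$ for every decomposition $C=A+B$ into curves. If a line bundle $\cM$ has degree $0$ on each irreducible component of $C$, then $h^0(C,\cM)\le 1$.
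\end{lemma}

\section{Proof of Theorem \ref{main}}

We build a Halphen surface of index 4 from a carefully chosen elliptic curve; see \cite{CD} for the classical theory of these surfaces. The two vanishings we need are obtained by degeneration, a standard method in interpolation problems (cf.\ \cite{CM}). Here the limit is the normal bundle of the multiple fibre.

\subsection{Theta functions}

For $0<q<1$ put
$$\vartheta(z)=\sum_{n\in\bbZ}q^{n^2}z^n\qquad(z\in\bbC^*).$$
Then $\vartheta(q^2z)=q^{-1}z^{-1}\vartheta(z)$, and the zeros of $\vartheta$ are the points of $-q^{2\bbZ+1}$, all simple. For a polynomial $Q$ define
$$\Theta_Q(y,w)=\sum_{n\in\bbZ}q^{n^2}e^{ny}\,Q(i^nw).$$
If $Q=w^j$, then $\Theta_Q=w^j\vartheta(i^je^y)$.

\begin{lemma}\label{theta}
The following holds for all sufficiently small $q$. Let $\mu=3$ or $4$, and let $Q\neq 0$ be a polynomial with $Q(0)=0$ and $\deg Q\le 3\mu-3$. Then $\Theta_Q$ has multiplicity less than $\mu$ at $(y,w)=(0,1)$.
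\end{lemma}

\begin{proof}
If the multiplicity is at least $\mu$, then the three functions
$$\Theta_Q(0,w),\qquad q^{-1}\partial_y\Theta_Q(0,w),\qquad q^{-1}\partial_y^2\Theta_Q(0,w)$$
vanish at $w=1$ to orders at least $\mu$, $\mu-1$, $\mu-2$, respectively. This is a system of $3\mu-3$ homogeneous linear equations in the $3\mu-3$ coefficients of $Q$. Its matrix extends continuously to $q=0$, where the three functions become
$$Q(w),\qquad Q(iw)-Q(-iw),\qquad Q(iw)+Q(-iw).$$
It is enough to show that the system has only the zero solution at $q=0$.

For such a solution, both $Q(iw)$ and $Q(-iw)$ vanish at $w=1$ to order at least $\mu-2$. Counting degrees, we get
$$Q=c\,w\,(w-1)^{\mu}(w^2+1)^{\mu-2}$$
for a constant $c$. Then
$$Q(iw)-Q(-iw)=c\,iw\,(1-w^2)^{\mu-2}\big((iw-1)^{\mu}+(-iw-1)^{\mu}\big).$$
At $w=1$ the last factor equals $4$ if $\mu=3$, and $-8$ if $\mu=4$. Since the left side vanishes there to order at least $\mu-1$, we conclude that $c=0$.
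\end{proof}

From now on we fix such a $q$ and put
$$F=\bbC^*/q^{2\bbZ}.$$
Let $o\in F$ be the class of $1$. Let $\cN$ and $\cM_j$ $(j\in\bbZ)$ be the line bundles on $F$ whose local sections are the functions $h$ satisfying
$$h(q^2z)=i^{-1}h(z)\qquad\text{and}\qquad h(q^2z)=i^{-j}q^{-1}z^{-1}h(z),$$
respectively. The bundle $\cN$ has order exactly 4, and $\cM_{j+1}=\cM_j\otimes\cN$. Each $\cM_j$ has degree 1, and $H^0(F,\cM_j)$ is spanned by $\vartheta(i^jz)$.

\subsection{The Halphen surface}

Let $p_9\in F$ be the zero of $\vartheta(iz)$. It is the class of $iq$, so $p_9\neq o$. Choose $p_1,\ldots,p_8\in F\setminus\{o\}$ such that the eight classes $p_k-p_9$ are linearly independent over $\bbZ$ in $\Pic^0(F)$. Embed $F$ as a plane cubic by a cube root of the line bundle $\cN(p_1+\cdots+p_9)$.

Let $S$ be the blow-up of $\bbP^2$ at $p_1,\ldots,p_9$. We write $E=E_9$, and denote the proper transform of the cubic again by $F$. Then $F\sim-K_S$ is nef, $F^2=0$ and $EF=1$. We fix isomorphisms
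$$\cO_F(F)\cong\cN,\qquad\cO_F(E)\cong\cM_1,$$
and a section $\phi\in H^0(S,F)$ defining $F$.

\begin{lemma}\label{halphen}
The following hold.
\begin{enumerate}
\item There is $g\in H^0(S,4F)$ with $g|_F=1$. The function $u=\phi^4/g$ defines a morphism $S\to\bbP^1$.
\item Every irreducible curve $R\neq F$ with $RF=0$ is a whole fibre of $u$.
\item For $j\ge 0$ there is $s_j\in H^0(S,E+jF)$ with $s_j|_F=\vartheta(i^{j+1}z)$. For $a\ge0$, the sections
$$\phi^{a-j}s_j\qquad(0\le j\le a)$$
form a basis of $H^0(S,E+aF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundles $\cN$, $\cN^2$, $\cN^3$ have no cohomology, so $H^1(S,3F)=H^1(S,\cO_S)=0$. Hence the section $1$ of $\cN^4=\cO_F$ lifts to a section $g$ of $4F$. Clearly $\phi^4$ and $g$ have no common zero.

(2) Write $R\sim dH-\sum m_kE_k$, so that
$$3R\sim dF+\sum_{k=1}^9(d-3m_k)E_k.$$
Since $R$ is disjoint from $F$, the divisor $\sum(d-3m_k)p_k$ has degree 0 and is torsion in $\Pic(F)$. By the choice of the points, $d=3m_k$ for all $k$. Thus $R\sim m_1F$, and $4$ divides $m_1$ because $\cO_F(R)$ is trivial. As $R$ is contained in a fibre of $u$, it is the whole fibre.

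(3) We have $h^0(S,E)=1$ and $h^1(S,E)=0$. Since $H^1(F,\cM_{j+1})=0$, the claim follows by induction from
$$0\to\cO_S(E+(j-1)F)\to\cO_S(E+jF)\to\cM_{j+1}\to 0.\eqno\qedhere$$
\end{proof}

\subsection{The tenth point}

The curve $E$ has degree 4 on the fibres of $u$. We call a point $p$ of a smooth fibre $C$ a {\it hyperflex} if $\cO_C(4p)\cong\cO_C(E)$.

\begin{proposition}\label{point}
There is a hyperflex $p\notin E_1\cup\cdots\cup E_9$ of a smooth fibre $C$ such that
\begin{enumerate}
\item no member of $|E+5F|$ has multiplicity $\ge 3$ at $p$,
\item no member of $|E+8F|$ has multiplicity $\ge 4$ at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=\{|u|<\varepsilon^4\}\subset S$ for a small $\varepsilon>0$. The section $g$ has no zero on $U$, so the equation $\xi^4=g$ in the total space of $\cO_U(F)$ defines an \'etale cover
$$\pi:\cC\to U$$
of degree 4. The tautological section $\xi$ trivializes $\pi^*\cO_U(F)$. The function $t=\phi/\xi$ satisfies $t^4=u$ and vanishes simply along $\pi^{-1}(F)$. So, for small $\varepsilon$, it is a proper submersion from $\cC$ onto the disc $\{|t|<\varepsilon\}$.

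The central fibre is the cover of $F$ defined by $\cN$, namely
$$\cC_0=\bbC^*/q^{8\bbZ},$$
on which $\xi$ is given by the constant function 1. In particular all fibres are connected of genus 1. For $t_0\neq 0$, the map $\pi$ sends $\cC_{t_0}$ isomorphically onto the fibre $\{u=t_0^4\}$.

Put $\cE=\pi^*\cO_U(E)$. It has degree 4 on the fibres, and its sections $\sigma_j=s_j/\xi^j$ restrict to $\vartheta(i^{j+1}z)$ on $\cC_0$. Let $x_0\in\cC_0$ be the class of $z=1$.

\medskip
{\bf Claim}: $\cE|_{\cC_0}\cong\cO_{\cC_0}(4x_0)$.

\medskip\noindent
The four functions $\vartheta(i^jz)$ span the same space as the linearly independent functions
$$\eta_k(z)=\sum_{n\equiv k\ (4)}q^{n^2}z^n\qquad(k=0,1,2,3).$$
The three sections $\eta_0$, $\eta_2$, $\eta_1+\eta_3$ are invariant under $z\mapsto z^{-1}$, so they are even functions of $\log z$. Hence a non-zero linear combination of them vanishes to order at least 4 at $z=1$. As the degree is 4, the claim follows.

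\medskip
Multiplication by 4 is \'etale on a family of elliptic curves. So the points $x\in\cC_t$ with $\cO(4x)\cong\cE|_{\cC_t}$ form an \'etale cover of the disc, and by the claim this cover has a holomorphic section $t\mapsto x_t$ through $x_0$. For $t_0\neq 0$ the point
$$p=\pi(x_{t_0})$$
is a hyperflex of the fibre $C=\{u=t_0^4\}$. As $t_0\to 0$ it tends to $o$, so for small $t_0$ it lies on no $E_k$.

Choose local coordinates $(y,t)$ on $\cC$ at $x_0$ such that $y=\log z$ on $\cC_0$ and $y=0$ along the section $x_t$. Extend the given local frame of $\cE|_{\cC_0}$ to a local frame of $\cE$. Then the $\sigma_j$ are holomorphic functions with
$$\sigma_j(y,0)=\vartheta(i^{j+1}e^y).$$
Near $x_{t_0}$ use the coordinates $(y,w)$, where $w=t_0/t$. These are also local coordinates on $S$, in which $p=(0,1)$. The basis in Lemma \ref{halphen}(3) becomes
$$\phi^{a-j}s_j=\xi^a\,t^{a-j}\sigma_j=(\xi^aw^{-a-1})\cdot t_0^{a-j}\cdot w^{j+1}\sigma_j(y,t_0/w).$$
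So, in the local frame $\xi^aw^{-a-1}$, the space $H^0(S,E+aF)$ has the basis
\begin{equation}\label{basis}
w^{j+1}\sigma_j(y,t_0/w)\qquad(0\le j\le a).
\end{equation}
As $t_0\to 0$, these functions converge uniformly on a fixed neighbourhood of $(0,1)$ to
$$w^{j+1}\vartheta(i^{j+1}e^y)=\Theta_{w^{j+1}}(y,w).$$
For $(a,\mu)=(5,3)$ and $(8,4)$ we have $a+1=3\mu-3$. By Lemma \ref{theta}, the $(\mu-1)$-jets of the limit functions at $(0,1)$ are linearly independent. Hence so are the $(\mu-1)$-jets of \eqref{basis} when $t_0\neq0$ is small. This proves (1) and (2).
\end{proof}

\bigskip
{\bf Proof of Theorem \ref{main}.}

\medskip
Let $X$ be the blow-up of $S$ at the point $p$ of Proposition \ref{point}, with exceptional curve $E_{10}$. It is the blow-up of $\bbP^2$ at ten distinct points. Let $\tilde C$ be the proper transform of $C$. On $X$ we have
$$L\sim E+9F-4E_{10},\qquad\tilde C\sim 4F-E_{10},\qquad K_X\sim-F+E_{10},$$
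so $L^2=1$ and $K_XL=3$. Consider
$$L-\tilde C\sim E+5F-3E_{10}.$$
It has no sections by Proposition \ref{point}(1). Its $H^2$ vanishes because $(K_X-L+\tilde C)F=-1$. Its self-intersection is $0$ and its canonical degree is $2$, so its Euler characteristic is $0$. Hence its $H^1$ vanishes too, and
$$H^0(X,L)\cong H^0(\tilde C,\cO_{\tilde C}(L)).$$
Since $F$ is disjoint from $C$ and $p$ is a hyperflex, $\cO_{\tilde C}(L)$ is trivial. Thus $|L|$ consists of a single curve $\Lambda$, and $\Lambda$ is disjoint from $\tilde C$.

We show that $\Lambda$ is irreducible. It does not contain $E_{10}$, which meets $\tilde C$. So it is the proper transform of a curve $\Gamma\in|E+9F|$ that has multiplicity 4 at $p$ and does not contain $C$. As $F$ is nef and $\Gamma F=1$, we can write
$$\Gamma=\Gamma_1+R$$
with $\Gamma_1$ irreducible, $R\ge0$ and $RF=0$. By Lemma \ref{halphen}(2), every component of $R$ is either $F$ or a fibre different from $C$. Hence $p\notin R$ and $R\sim bF$ for some $b\ge0$. If $b\ge 1$, then
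$$\Gamma_1+(b-1)F\in|E+8F|$$
has multiplicity 4 at $p$, contrary to Proposition \ref{point}(2). So $R=0$.

As $\Lambda$ is irreducible and $\Lambda^2=1$, the divisor $L$ is nef. The only curve $C'$ with $|L-C'|\neq\emptyset$ is $\Lambda$, and $L\Lambda=1$. So (b) fails. Finally $K_X+\tilde C\sim 3F$, so Lemma \ref{special} applies with $N=F$ and gives $H^1(X,mL)\neq 0$ for all $m\ge 1$. \qed

\section{Proof of Theorem \ref{main2}}

In this section $L\neq 0$ is an effective nef divisor on a smooth projective rational surface $X$. If $C$ is a curve with $LC=0$, then $L$ has degree 0 on every component of $C$.

\subsection{Proof of (1)}

Assume that there is a curve $C$ as in the statement. For large $m$ the divisor $K_X+C-mL$ has negative degree with respect to an ample class. So $H^2(X,mL-C)=0$, and $H^1(X,mL)$ surjects onto $H^1(C,\cO_C(mL))$. We have
$$\chi(\cO_C(mL))=1-p_a(C).$$
If $p_a(C)\ge 2$, this is negative. If $p_a(C)=1$ and $m$ is a multiple of the order of $\cO_C(L)$, then $h^1(\cO_C(mL))=h^0(\cO_C)>0$. In both cases infinitely many multiples of $L$ are special.

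Conversely, assume that infinitely many multiples of $L$ are special.

\medskip
Suppose first that $L^2>0$, and take $Z$ as in Lemma \ref{big}. For large $m$ the group $H^1(X,mL)$ injects into $H^1(Z,\cO_Z(mL))$. So $Z\neq0$, and Lemma \ref{adj} applies to $\cO_Z(mL)$ for infinitely many $m$. There are only finitely many curves $C\le Z$. Hence either one of them has $p_a(C)\ge 2$, or one of them has $p_a(C)=1$ and
$$\cO_C(mL)\cong\omega_C\cong\cO_C(m'L)$$
for two integers $m\neq m'$. In the second case $\cO_C(L)$ has finite order. Since $L$ is big, $|kL-C|\neq\emptyset$ for some $k$.

\medskip
Suppose next that $L^2=0$. Then $K_XL$ is even, and $K_XL\ge 0$ by Lemma \ref{square0}(2). If $K_XL>0$, then $p_a(L)\ge 2$ and we take $C=L$. If $K_XL=0$, then by \eqref{RR}
$$h^0(X,mL)=1+h^1(X,mL)\ge 2$$
for some $m$. Let $C$ be a general fibre of the morphism in Lemma \ref{square0}(1). It is smooth of genus 1. It is disjoint from $L$, which is contained in fibres, so $\cO_C(L)$ is trivial. As $C$ is proportional to $L$, we have $|kL-C|\neq\emptyset$ for some $k$. \qed

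\subsection{Proof of (2)}

Assume that neither (a) nor (b) holds. If $L^2=0$, then $K_XL\ge 0$ by Lemma \ref{square0}(2), so $C=L$ satisfies (b). Hence $L^2\ge 1$.

By (1) there is a curve $C$ with $LC=0$ and $p_a(C)>0$. Choose a minimal one. For any decomposition $C=A+B$ into curves we have $p_a(A)\le 0$ and $p_a(B)\le 0$, so
$$AB=p_a(C)-p_a(A)-p_a(B)+1\ge 2.$$
By Lemma \ref{connected}, $h^0(C,\cO_C(L))\le 1$. Since (b) fails, $H^0(X,L-C)=0$, so $H^0(X,L)$ injects into $H^0(C,\cO_C(L))$. Therefore $h^0(X,L)=1$. Since (a) fails, $h^1(X,L)\ge 1$. Now \eqref{RR} gives $K_XL\ge L^2+2$. \qed

\section{Replacing $L$ by a multiple in condition (b)}\label{sec4}

By Theorem \ref{main2}(1), the alternative becomes true if (b) only requires $|kL-C|\neq\emptyset$ for some $k\ge 1$. No fixed $k$ works for all blow-ups.

\begin{proposition}\label{unbounded}
Let $d\ge 4$ and $\gamma=(d-1)(d-2)/2$. On the blow-up $X$ of $\bbP^2$ at suitable $d^2-1$ distinct points there is an effective nef divisor $L$ such that
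\begin{enumerate}
\item $H^1(X,mL)\neq 0$ for all $m\ge 1$,
\item $|kL-C|=\emptyset$ for every curve $C$ with $LC=0$ and every $k$ with $1\le k\le\gamma-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a smooth plane curve $A$ of degree $d$ and a smooth cubic $B$ meeting it transversally. Blow up the $3d$ points of $A\cap B$ and further general points $a_1,\ldots,a_{2\gamma-3}$ of $A$. Since $2\gamma-2=d^2-3d$, there are $d^2-1$ points in all.

Let $L$ and $\tilde B$ be the proper transforms of $A$ and $B$. Then $L$ is irreducible with $L^2=1$, so it is nef. The curves $L$ and $\tilde B$ are disjoint, and $H(K_X+\tilde B)=0$. So (1) follows from Lemma \ref{special} with $N=H$.

Identifying $L$ with $A$, we have
$$\cO_L(L)\cong\cO_A(d-3)(-a_1-\cdots-a_{2\gamma-3}).$$
As $2\gamma-3\ge\gamma$, this is a general element of $\Pic^1(A)$. For $1\le j\le\gamma-1$ the effective classes form a proper closed subset of $\Pic^j(A)$, and the $j$-th power map $\Pic^1(A)\to\Pic^j(A)$ is surjective. Hence $H^0(L,\cO_L(jL))=0$ for these $j$. The restriction sequences then give $h^0(X,kL)=1$ for $1\le k\le\gamma-1$. For such $k$, a curve $C$ with $|kL-C|\neq\emptyset$ is a positive multiple of $L$, so $LC>0$. This proves (2).
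\end{proof}

\end{document}
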